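\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\w}{\mathrm{w}}

\begin{document}
\title[Exact stability constants on cycles and on the circle]{Exact stability constants for the logarithmic Sobolev inequality on finite cycles and on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the best constant $\cC_n$ in the estimate $2\cE_n(u)-\Ent(u^2)\ge \cC_n\|u-1\|_2^4$ on every cycle $\mathbb Z/n\mathbb Z$ with $n\ge6$ and on the circle. Here $u\ge0$, $\|u\|_2=1$, and $\cE_n$ is the nearest-neighbor energy with spectral gap one. Chen, Lam and Lu showed that $\cC_4=\frac13$ and that $\cC_n\ge\frac{79}{225}$ for $n\ge5$, and left the exact values open. We prove that $\cC_n=\frac34-\frac14(4\cos^2\frac\pi n-1)^{-1}$ for $n\ge 6$, and that the constant on the circle is $\frac23$. For the word-length energy with $n\ge6$, and for the Poisson energy on the circle, the best constant is $\frac12$. All these estimates hold with a sixth-order remainder independent of $n$, so the constants are not attained. The five-cycle is an exception: there both formulas fail and both constants are attained. We also find the sharp constants on products, including the value $\frac2{3m}$ on the $m$-dimensional torus. The main ingredient is a dual bound for the quartic part of the entropy, with a test function built from the high frequencies of $u$.
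\end{abstract}
\maketitle

\section{Introduction}

Let $C_n=\mathbb Z/n\mathbb Z$, $n\ge4$, and let $\av{\cdot}$ and $\|\cdot\|_2$ be the mean and the norm for the uniform probability measure. We represent each frequency by an integer $k\in(-\frac n2,\frac n2]$, so that $|k|$ is its word length, and we put $\widehat u(k)=\frac1n\sum_j u(j)e^{-2\pi ijk/n}$. The \emph{nearest-neighbor energy} and the \emph{word-length energy} are
\[
\cE_n(u)=\frac{\|u(\cdot+1)-u\|_2^2}{4\sin^2(\pi/n)}=\sum_k\ell_n(k)|\widehat u(k)|^2,\qquad
\cE_{\w,n}(u)=\sum_k|k|\,|\widehat u(k)|^2,
\]
where $\ell_n(k)=\sin^2(\pi k/n)/\sin^2(\pi/n)$. Both have spectral gap one. The index $n=\infty$ stands for the circle $\mathbb T=\mathbb R/\mathbb Z$, with $k\in\mathbb Z$ and $\ell_\infty(k)=k^2$. Thus $\cE_\infty(u)=\frac1{4\pi^2}\int_0^1|u'|^2$ is the heat energy and $\cE_{\w,\infty}$ is the Poisson energy.

With $\Ent(g)=\av{g\log g}-\av g\log\av g$, the sharp logarithmic Sobolev inequalities state that the deficits
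\[
\Delta_n(u)=2\cE_n(u)-\Ent(u^2),\qquad \Delta_{\w,n}(u)=2\cE_{\w,n}(u)-\Ent(u^2)
\]
are nonnegative. On the circle this is due to Rothaus \cite{Rot80} and Weissler \cite{Wei80}. On cycles, the problem for $\Delta_n$ arose from the work of Diaconis and Saloff-Coste \cite{DS96}. After the partial results in \cite{CS03,CLS08,FF24}, it was settled by Frank and Ivanisvili \cite{FI26}, who majorized $w^2\log w^2$ by a cubic polynomial. The stronger inequality $\Delta_{\w,n}\ge0$ was proved by Yao \cite{Yao26} and by Xie and Zhang \cite{XZ26}.

We are concerned with the stability of these inequalities, in the spirit of Bianchi and Egnell \cite{BE91}. The first harmonics lie in the kernel of the second variation, so the deficit can only control the fourth power of the distance to the constants. Frank \cite{Frank22} analyzed this degeneracy for Sobolev inequalities on circles and spheres. He found optimal constants in the limit of vanishing distance, and global estimates by compactness. Explicit global estimates on spheres, including the logarithmic case, are given in \cite{BDS24}.

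Let $\cA_n$ be the set of all $u\ge0$ with $\|u\|_2=1$. On the circle we always assume that the energy under consideration is finite. Put $d(u)=\|u-1\|_2$ and
\begin{equation}\label{Cdef}
\cC_n=\inf_{u\in\cA_n\setminus\{1\}}\frac{\Delta_n(u)}{d(u)^4},\qquad
\cC_n^{\w}=\inf_{u\in\cA_n\setminus\{1\}}\frac{\Delta_{\w,n}(u)}{d(u)^4}.
\end{equation}
We also write
\[
q_n=\ell_n(2)-1=4\cos^2\frac\pi n-1,\qquad q_\infty=3.
\]
Xie and Zhang \cite{XZ26} obtained $\cC_n\ge\cC_n^{\w}\ge\frac1{12}$ on finite cycles. The best bounds known to us are the following.

\begin{theorema}[Chen--Lam--Lu {\cite[Theorems 1.1 and 1.2]{CLL26}}]\label{TA}
One has $\cC_4=\cC_4^{\w}=\frac13$. For $5\le n\le\infty$, one has $\Delta_n(u)\ge\frac13d(u)^4+\frac1{45}d(u)^6$ on $\cA_n$, and
\[
\frac{79}{225}\le\cC_n\le\frac34-\frac1{4q_n}.
\]
For $5\le n<\infty$, one has $\frac{385}{1152}\le\cC_n^{\w}\le\frac12$, and $\cC_5^{\w}\ge\frac{503}{1500}$.
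\end{theorema}

Theorem \ref{TA} identifies the constant only on the four-cycle, which is a product of two two-point spaces. On the circle, for instance, it gives $0.351<\cC_\infty\le\frac23$. The exact values for $n\ge5$ are left open in \cite{CLL26}. Our main result gives them for every $n\neq5$.

\begin{theorem}[Exact stability constants]\label{Tmain}
Let $6\le n\le\infty$ and $u\in\cA_n$. Then
\begin{align}
\Delta_n(u)&\ge\Big(\frac34-\frac1{4q_n}\Big)d(u)^4+\frac1{400}d(u)^6,\label{mainnn}\\
\Delta_{\w,n}(u)&\ge\frac12d(u)^4+\frac1{400}d(u)^6.\label{mainw}
\end{align}
Both coefficients of $d(u)^4$ are optimal for each such $n$:
\begin{equation}\label{exact}
\cC_n=\frac34-\frac1{4q_n},\qquad \cC_n^{\w}=\frac12 .
\end{equation}
Neither infimum in \eqref{Cdef} is attained, and all minimizing sequences tend to $1$ in $L^2$.
\end{theorem}

In particular, $\cC_n$ increases from $\cC_6=\frac58$ to $\cC_\infty=\frac23$. On the circle, the quartic estimate takes the homogeneous form
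\[
\frac1{2\pi^2}\int_0^1|u'|^2\,dx-\Ent(u^2)\ge\frac83\big(\|u\|_2-\|u\|_1\big)^2,\qquad u\in H^1(\mathbb T),
\]
and $\frac83$ is optimal. We do not claim that $\frac1{400}$ is optimal. The restriction $n\ge6$ is necessary, as the next result shows.

\begin{theorem}[The five-cycle]\label{Tfive}
We have
\[
\frac7{12}\le\cC_5<\frac34-\frac1{4q_5}=0.5954\ldots,\qquad \frac5{12}\le\cC_5^{\w}<\frac12,
\]
and both infima in \eqref{Cdef} are attained for $n=5$.
\end{theorem}

We do not find the exact values of these two constants. Since $\cC_4$ is not attained \cite[Theorem 1.1]{CLL26}, the five-cycle is the only cycle with $n\ge4$ that has an optimizer. The cause is a term of odd order in the expansion of the deficit, which pushes the quotient below its limit at the constant function. K\"onig \cite{Kon23,Kon22} used this mechanism for the Bianchi--Egnell inequality.

The sharp constants pass to products. On a product we take the product measure and the sum of the energies in the separate variables.

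\begin{corollary}[Products]\label{Cprod}
Consider a product of $m$ cycles or circles, with indices $n_i\in\{4\}\cup\{6,7,\ldots,\infty\}$. Give each factor one of its two energies, and let $c_i$ be the corresponding constant in \eqref{Cdef}. Then
\[
2\cE(u)-\Ent(u^2)\ge\Big(\sum_{i=1}^m\frac1{c_i}\Big)^{-1}\|u-1\|_2^4
\]
for all $u\ge0$ of finite energy with $\|u\|_2=1$, and this constant is optimal.
\end{corollary}

The constant is $\frac2{3m}$ for the heat energy on $\mathbb T^m$. It is $\frac1{2m}$ for the word-length energy on $C_n^m$ with $n\ge6$, where \cite{XZ26} gives $\frac1{12m}$.

Both inequalities of Theorem \ref{Tmain} come from a single estimate, whose constants do not depend on $n$.

\begin{theorem}[A refined word-length estimate]\label{Trefined}
Let $6\le n\le\infty$ and $u\in\cA_n$, and let $z$ be the projection of $u$ onto the frequencies $|k|\ge2$. Then
\begin{equation}\label{refined}
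\Delta_{\w,n}(u)\ge\frac12d(u)^4+\Big(\frac12d(u)^2-\sqrt2\,\|z\|_2\Big)_+^2+\frac1{400}d(u)^6 .
\end{equation}
\end{theorem}

The nearest-neighbor deficit exceeds $\Delta_{\w,n}(u)$ by at least $2(q_n-1)\|z\|_2^2$. Minimizing over $\|z\|_2$ then gives \eqref{mainnn}.

We now describe the proof and what it takes from earlier work. From \cite{FI26} we take the splitting of $u$ into its mean, its first harmonic $v$ and the rest $z$, and the remainder $H\ge0$ of the cubic majorant. From \cite{CLL26} we take the use of $u\ge0$ to bound Fourier coefficients, the use of Jensen's inequality on an integral formula for $H$, the test functions for the upper bounds, and the slicing argument for products. Our third-moment bounds follow the method of resonant triples of \cite{XZ26,CLL26}.

For $n\ge6$, the term $\av{H(u)}$ is estimated in \cite{CLL26} by an inequality valid on every probability space. This gives $\frac16d(u)^4$ to leading order, whereas the true value along the first harmonics is $\frac14d(u)^4$. Our new step is to bound $\av{H(u)}$ by duality. The best dual function is close to $(u-1)^2$, and near the optimum $v^2$ is close to a constant plus $2z$. We therefore test with \emph{a constant plus $2z$}. This loses nothing to fourth order on the optimal family, it produces only second and third moments, and it cancels more than half of each of the terms $\av{vz^2}$ and $\av{z^3}$. What remains can be estimated by hand for all $n\ge6$. The proofs of Theorems \ref{Tmain}, \ref{Tfive} and \ref{Trefined} are self-contained.

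Section \ref{Sprelim} contains the notation and the scalar and Fourier estimates. The dual bound is derived in Section \ref{Sdual}, and Theorem \ref{Trefined} is proved in Section \ref{Srefined}. Section \ref{Smain} deduces Theorem \ref{Tmain} and Corollary \ref{Cprod}. Section \ref{Sfive} treats the five-cycle.

\section{Preliminaries}\label{Sprelim}

Unless stated otherwise, $5\le n<\infty$, and $u\ge0$ is not identically zero. We let $\cE$ be either energy and $\Delta$ its deficit. Both are homogeneous of degree two.

\subsection{The Fourier decomposition}
Write
\[
u=a+f,\qquad f=v+z,\qquad a=\av u,
\]
where $v$ carries the frequencies $\pm1$ and $z$ the frequencies $|k|\ge2$. Put
\begin{gather*}
y_k=|\widehat u(k)|,\qquad x=y_1,\qquad X=x^2,\qquad y=y_2,\\
t=\|z\|_2,\qquad Y=\frac t{\sqrt2},\qquad s=\|f\|_2^2=2X+2Y^2,\qquad T=\cE(u)-s.
\end{gather*}
The indices of $y_k$ are read modulo $n$. We have $y_{-k}=y_k$ and
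\[
\sum_{|k|\ge3}y_k^2=2(Y^2-y^2),
\]
so $y\le Y$. Choose $\theta_0$ so that $v=2x\cos\theta$, where $\theta(j)=2\pi j/n+\theta_0$.

\begin{lemma}\label{Lpos}
We have $y_k\le a$ for all $k$. If $a=1$, then $2X\le1+y$.
\end{lemma}

\begin{proof}
The first claim is the triangle inequality, as in \cite[Lemma 2.1]{CLL26}. If $a=1$, then $u$ is a probability density, and so
\[
X=\av{u\cos\theta}^2\le\av{u\cos^2\theta}=\tfrac12\big(1+\av{u\cos2\theta}\big)\le\tfrac12(1+y).\qedhere
\]
\end{proof}

The function $v^3$ has frequencies $\pm1,\pm3$, so its mean is zero. Hence
\begin{equation}\label{ABD}
\av{f^3}=3A+3B+D,\qquad A=\av{v^2z},\quad B=\av{vz^2},\quad D=\av{z^3}.
\end{equation}
From $v^2=2X+2X\cos2\theta$, and from the convolution formula for the first Fourier coefficient of $z^2$, we get
\begin{equation}\label{AB}
|A|\le2Xy,\qquad |B|\le2x\sum_{k=2}^{n-3}y_ky_{k+1}.
\end{equation}

\subsection{Exact expressions of the deficit}
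Let $\varphi(w)=w^2\log w^2$. Since $\varphi'''(w)=4/w$, Taylor's formula gives, for $h\ge-1$,
\[
\varphi(1+h)=2h+3h^2+\rho(h)=2h+3h^2+\frac23h^3-H(1+h),
\]
where
\[
\rho(h)=2h^3\int_0^1\frac{(1-\tau)^2}{1+\tau h}\,d\tau,\qquad
H(1+h)=2h^4\int_0^1\frac{\tau(1-\tau)^2}{1+\tau h}\,d\tau .
\]
The probability densities $3(1-\tau)^2$ and $12\tau(1-\tau)^2$ on $[0,1]$ have means $\frac14$ and $\frac25$. By Jensen's inequality,
\begin{equation}\label{Jensen}
\rho(h)\ge\frac{8h^3}{3(4+h)}\quad(h\ge0),\qquad
H(1+h)\ge\frac{h^4}{6(1+\frac25h)}\quad(h\ge-1).
\end{equation}
The first bound implies
\begin{equation}\label{rho}
\rho(h)\ge\frac12h^3+\frac{h^3}{50(1+h)},\qquad 0\le h\le\sqrt5-1.
\end{equation}
Indeed, after clearing denominators it suffices that $88+22h-75h^2\ge0$. This concave function takes the values $88$ and $172\sqrt5-384>0$ at the endpoints.

We use two normalizations. If $a=1$, we put $\xi=\|u\|_2-1$. Then $s=2\xi+\xi^2$, that is,
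\begin{equation}\label{xi}
\xi+\frac12\xi^2=X+Y^2 .
\end{equation}
Expanding both terms of $\Ent(u^2)=\av{\varphi(1+f)}-\varphi(1+\xi)$, we find
\begin{equation}\label{meanone}
\Delta(u)=2\xi^2+\rho(\xi)+2T-\frac23\av{f^3}+\av{H(u)}\qquad(a=1).
\end{equation}
If $\|u\|_2=1$, we put $\eta=1-a=\frac12d(u)^2$. Then $s=2\eta-\eta^2$, and the first three moments of $u-1$ are $-\eta$, $2\eta$ and $\av{f^3}-3\eta s-\eta^3$. This gives
\begin{equation}\label{normone}
\Delta(u)=2\eta^2-\frac43\eta^3+2T-\frac23\av{f^3}+\av{H(u)}\qquad(\|u\|_2=1).
\end{equation}
For $a=1$, the function $u/\|u\|_2\in\cA_n$ has $d^2=2\xi/(1+\xi)$. So its quotient in \eqref{Cdef} is $\Delta(u)/(4\xi^2)$.

\subsection{Third-moment estimates}

\begin{lemma}\label{Lmoment}
We have
\begin{align}
\av{f^3}^2&\le s^2\Big(9\sum_{|k|\ge2}(|k|-1)y_k^2-8y^2\Big),&&n\ge6,\label{momf}\\
D^2&\le\frac92t^4\sum_{|k|\ge3}(2|k|-5)y_k^2,&&n\ge7.\label{momz}
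\end{align}
\end{lemma}

\begin{proof}
Let $(h,m)=(f,1)$ or $(h,m)=(z,2)$.

\emph{Step 1: assignment to the largest frequency.} Consider the ordered triples $(i,j,k)$ of frequencies with $|i|,|j|,|k|\ge m$ and $i+j+k\equiv0$ modulo $n$. Put $\omega(i,j,k)=1/\nu$ if $|k|$ is the largest of $|i|,|j|,|k|$ and this value occurs $\nu$ times. Otherwise put $\omega(i,j,k)=0$. By symmetry,
\[
|\av{h^3}|\le3\sum\omega(i,j,k)\,y_iy_jy_k .
\]
Suppose that $\omega(i,j,k)\ne0$. Then $i$ and $j$ have the same sign, since otherwise $|k|=|i+j|<\max\{|i|,|j|\}$. Neither of them is $n/2$, since then $k=n/2$ and the other one would be zero. The sum of $y_i^2y_j^2$ over such pairs is therefore at most $2(\frac12\|h\|_2^2)^2$. As $(i,j)$ determines $k$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{Nk}
\av{h^3}^2\le\frac92\|h\|_2^4\sum_{|k|\ge m}N_ky_k^2,\qquad N_k=\sum_{i,j}\omega(i,j,k)^2 .
\end{equation}

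\emph{Step 2: counting.} By reflection we may take $k>0$. The negative pairs that contribute to $N_k$ satisfy $|i|+|j|=k$. The positive ones satisfy $i+j=n-k$ and $m\le i,j\le k$.

Let $k\ge3$. There are $k-2m+1$ negative pairs. The number of positive pairs is at most $n-k-2m+1\le k-m$ if $n<2k+m$, and at most $(3k-n+1)_+\le k-m$ if $n>2k+m$. If $n=2k+m$, there are $k-m+1$ of them, but $(m,k)$ and $(k,m)$ have $\omega=\frac12$. In each case the positive pairs contribute at most $k-m$, and so $N_k\le2k-3m+1$.

For $m=1$ and $n\ge6$, we have $N_1=0$ and $N_2\le1+\frac19$. The last term comes from the triple $(2,2,2)$ on $C_6$. For $m=2$ and $n\ge7$, we have $N_2=0$. Inserting these bounds into \eqref{Nk} proves both estimates.
\end{proof}

\section{A dual bound for the entropy remainder}\label{Sdual}

Throughout this section, $a=1$.

\subsection{The test functions}
We use the second bound in \eqref{Jensen} and the inequality $b^2/c\ge2bg-cg^2$, valid for $c>0$. For every real function $g$, they give
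\begin{equation}\label{dual}
6\av{H(u)}\ge J(g):=2\av{f^2g}-\av{g^2\big(1+\tfrac25f\big)} .
\end{equation}
For $\kappa\in\mathbb R$, let
\[
g_\kappa=\alpha_\kappa+\kappa z,\qquad \alpha_\kappa=s-\tfrac25\kappa t^2 .
\]
By orthogonality,
\begin{gather*}
\av{f^2g_\kappa}=\alpha_\kappa s+\kappa(A+2B+D),\qquad \av{g_\kappa^2}=\alpha_\kappa^2+\kappa^2t^2,\\
\av{g_\kappa^2f}=2\alpha_\kappa\kappa t^2+\kappa^2(B+D).
\end{gather*}
Therefore
\begin{equation}\label{Jk}
J(g_\kappa)=\alpha_\kappa^2-\kappa^2t^2+2\kappa A+\big(4\kappa-\tfrac25\kappa^2\big)B+\big(2\kappa-\tfrac25\kappa^2\big)D .
\end{equation}

\begin{proposition}\label{Pbasic}
Let $n\ge5$ and $a=1$. For every real function $g$,
\begin{equation}\label{basic}
\Delta_{\w,n}(u)\ge2\xi^2+\rho(\xi)+\frac23(X-2y)^2+\frac4{15}Xy^2+R+\frac{J(g)-J(g_2)}6,
\end{equation}
where
\[
R=\sum_{|k|\ge3}\Big(2|k|-\frac83+\frac2{15}X\Big)y_k^2-\frac{14}{15}B-\frac4{15}D .
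\]
\end{proposition}

\begin{proof}
By \eqref{ABD} and \eqref{Jk},
\[
2T-\frac23\av{f^3}+\frac{J(g_2)}6=2T-\frac23t^2+\frac16\Big(2X+\frac{t^2}5\Big)^2-\frac43A-\frac{14}{15}B-\frac4{15}D .
\]
Here $2T-\frac23t^2=\frac83y^2+\sum_{|k|\ge3}(2|k|-\frac83)y_k^2$. The next term is at least $\frac23X^2+\frac2{15}Xt^2$, and $\frac43A\le\frac83Xy$ by \eqref{AB}. So the right-hand side is at least $\frac23(X-2y)^2+\frac4{15}Xy^2+R$. Now apply \eqref{meanone} and \eqref{dual}.
\end{proof}

\subsection{The higher frequencies}

\begin{lemma}\label{LR}
Let $n\ge6$, $a=1$ and $Y\le1$. Put $Z=y$ if $n=6$, and $Z=Y$ if $n\ge7$. Then
\begin{equation}\label{Rbound}
R\ge\frac{49}{15}y_3^2-\frac{56}{15}xyy_3+\frac35(Z^2-y^2)-\frac8{15}Z^3 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{The case $n=6$.} The frequencies of $z$ are $\pm2$ and $3$. The only triples of these with zero sum modulo $6$ are $\pm(2,2,2)$, so $|D|\le2y^3$. By \eqref{AB}, $|B|\le4xyy_3$. The sum in $R$ is at least $\frac{10}3y_3^2\ge\frac{49}{15}y_3^2$, and \eqref{Rbound} follows.

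\emph{The case $n\ge7$.} In \eqref{AB} we keep the first and last terms of the sum, and we use $2y_ky_{k+1}\le y_k^2+y_{k+1}^2$ on the others. This gives
\[
|B|\le4xyy_3+x\sum_{|k|=3}y_k^2+2x\sum_{|k|\ge4}y_k^2 .
\]
Let $S=\sum_{|k|\ge3}(2|k|-5)y_k^2$. By \eqref{momz} and $t^4=4Y^4\le4Y^3$,
\[
\frac4{15}|D|\le\frac{2\sqrt2}5t^2\sqrt S\le\frac35S+\frac2{15}t^4\le\frac35S+\frac8{15}Y^3 .
\]
Hence $R\ge\sum_{|k|\ge3}\gamma_ky_k^2-\frac{56}{15}xyy_3-\frac8{15}Y^3$, where, since $x\le1$,
\begin{align*}
\gamma_{\pm3}&=\frac{41}{15}-\frac{14}{15}x+\frac2{15}x^2\ge\frac{29}{15}=\frac{49}{30}+\frac3{10},\\
\gamma_k&\ge\frac45|k|+\frac13-\frac{28}{15}\ge\frac3{10},\qquad|k|\ge4 .
\end{align*}
The frequencies $3$ and $-3$ are distinct, and $\frac3{10}\sum_{|k|\ge3}y_k^2=\frac35(Y^2-y^2)$. This proves \eqref{Rbound}.
\end{proof}

\subsection{A scalar inequality}

\begin{lemma}\label{Lscalar}
Let $X,\xi\ge0$ and $0\le y\le Z\le1$ be real numbers with $2X\le1+y$ and $\xi+\frac12\xi^2\ge X+Z^2$. Then
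\[
F:=\frac23(X-2y)^2+\frac12\xi^3+\frac35(Z^2-y^2)-\frac45Xy^2-\frac8{15}Z^3\ge0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to $Z=y$.} Since $F$ increases with $\xi$, we may assume that $\xi+\frac12\xi^2=X+Z^2$. Fix $X$ and $y$, and regard $\xi$ and $F$ as functions of $Z^2$. Then
\[
\frac{dF}{d(Z^2)}=\frac{3\xi^2}{2(1+\xi)}+\frac35-\frac45Z .
\]
This is nonnegative for $Z\le\frac34$. For $\frac34\le Z\le1$ we have $\xi+\frac12\xi^2\ge\frac9{16}$, so $\xi\ge\frac9{20}$. The first term is then at least $\frac{243}{1160}>\frac15$, and the derivative is again nonnegative. We may thus take $Z=y$ and $\xi+\frac12\xi^2=X+y^2$. The case $y=0$ is trivial.

\emph{Step 2: the range $0<y\le\frac12$.} Here $X+y^2\le1$, so $\xi<1$. With $b=\frac75y<1$,
\[
X-\xi=\tfrac12\xi^2-y^2\le\tfrac12(\xi+b)(\xi-b)\le(\xi-b)_+ .
\]
Therefore $\xi\ge\min\{X,\frac12(X+b)\}$. Write $X=(\frac75+\delta)y$ and $\mu=\min\{\delta,\frac\delta2\}$. Then $\xi\ge(\frac75+\mu)y\ge0$. By convexity of the cube on $[0,\infty)$, we get $\frac12\xi^3\ge(\frac{343}{250}+\frac{147}{50}\mu)y^3$. Since $\frac2{3y}\ge\frac43$,
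\begin{align*}
\frac F{y^3}&\ge\frac43\Big(\delta-\frac35\Big)^2+\frac{343}{250}+\frac{147}{50}\mu-\frac45\Big(\frac75+\delta\Big)-\frac8{15}\\
&=\frac43\delta^2-\frac{12}5\delta+\frac{147}{50}\mu+\frac{149}{750}
\ge\frac43\delta^2-|\delta|+\frac{149}{750}\ge\frac{149}{750}-\frac3{16}>0 .
\end{align*}

\emph{Step 3: the range $\frac12\le y\le1$.} With $\zeta=\xi-\frac34$, we have
\[
\xi^3-\Big(\xi+\frac12\xi^2\Big)+\frac58=(1+\xi)\zeta^2-\frac\zeta{16}+\frac1{64}>0 .
\]
So $\xi^3\ge X+y^2-\frac58$, and
\[
F\ge\frac23(2y-X)^2+\frac12(X+y^2)-\frac5{16}-\frac45Xy^2-\frac8{15}y^3 .
\]
For $X\le\frac12(1+y)$ we have $2y-X\ge\frac14$. Hence the derivative of the right-hand side in $X$ is at most $-\frac13+\frac12-\frac15<0$. Evaluating at $X=\frac12(1+y)$, we obtain
\[
F\ge\frac5{48}-\frac34y+\frac85y^2-\frac{14}{15}y^3=\frac{1+4y}{240}+\frac{(2y-1)(1-y)(14y-3)}{30}>0 .\qedhere
\]
\end{proof}

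\section{The refined word-length estimate -- Proof of Theorem \ref{Trefined}}\label{Srefined}

In this section $\cE=\cE_{\w,n}$, and $6\le n<\infty$ until Section \ref{SScircle}. In the normalization $a=1$, the estimate \eqref{refined} reads
\begin{equation}\label{goal}
\Delta_{\w,n}(u)\ge2\xi^2+\sigma^2+\frac{\xi^3}{50(1+\xi)},\qquad\sigma=(\xi-2Y)_+ .
\end{equation}
If $\sigma>0$, then \eqref{xi} and $X\le1$ give $\xi+\frac14\xi^2\le1$. So $\xi<1$ and $Y<\frac12$ in that case. If $Y\le1$, then \eqref{xi} gives $\xi\le\sqrt5-1$, and by \eqref{rho} it suffices to prove
\begin{equation}\label{goal2}
\Delta_{\w,n}(u)\ge2\xi^2+\sigma^2+\rho(\xi)-\frac12\xi^3 .
\end{equation}
We separate three ranges of $Y$. In the first two we use
\begin{equation}\label{square}
\frac{49}{15}y_3^2-\frac{56}{15}by_3\ge-\frac{16}{15}b^2,\qquad b\in\mathbb R.
\end{equation}

\subsection{The range $\xi/2\le Y\le1$}
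Here $\sigma=0$. Take $g=g_2$ in \eqref{basic}, and apply Lemma \ref{LR} and \eqref{square} with $b=xy$. We get
\[
\Delta_{\w,n}(u)-2\xi^2-\rho(\xi)\ge\frac23(X-2y)^2-\frac45Xy^2+\frac35(Z^2-y^2)-\frac8{15}Z^3 .
\]
By Lemma \ref{Lpos}, \eqref{xi} and $y\le Z\le Y$, Lemma \ref{Lscalar} applies. It bounds the right-hand side below by $-\frac12\xi^3$, which is \eqref{goal2}.

\subsection{The range $Y<\xi/2$}
Now $\sigma=\xi-2Y>0$ and $\xi<1$. We add a second harmonic to the test function, and take
\[
g=g_2+\sigma\psi,\qquad\psi=2\cos2\theta .
\]

\emph{Step 1: the change in $J$.} We have $J(g)-J(g_2)=2\sigma E_1-\sigma^2E_2$, where
\[
E_1=\av{\psi\big(f^2-g_2(1+\tfrac25f)\big)},\qquad E_2=\av{\psi^2(1+\tfrac25f)} .
\]
Note that $\psi^2=2+2\cos4\theta$, and that $4\not\equiv0,\pm1$ modulo $n$. Thus $\av{\psi^2}=2$ and $y_4\le t\le\frac32Y$, so
\[
E_2\le2+\tfrac45y_4\le2+\tfrac65Y .
\]
Since $v^2=2X+X\psi$ and $\av\psi=\av{\psi v}=0$, expanding gives
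\[
E_1=2X-\big(2+\tfrac25\alpha_2\big)\av{\psi z}+\tfrac65\av{\psi vz}+\tfrac15\av{\psi z^2} .
\]
We have $0\le\alpha_2\le s\le3\xi$, $|\av{\psi z}|\le2Y$ and $|\av{\psi z^2}|\le4Y^2$. Moreover $\psi v=2x(\cos\theta+\cos3\theta)$, so $|\av{\psi vz}|\le2xy_3$. Put $\beta=\frac12\xi^2-Y^2\ge0$. By \eqref{xi}, $X-2Y=\sigma+\beta$, and hence
\[
E_1\ge2(\sigma+\beta)-\tfrac{12}5\xi Y-\tfrac45Y^2-\tfrac{12}5xy_3 .
\]

\emph{Step 2: the term $\sigma^2$.} Since $X-2y\ge\sigma+\beta$, we have $(X-2y)^2\ge\sigma^2+2\sigma\beta$. Together with Step 1, this yields
\[
\frac23(X-2y)^2+\frac{J(g)-J(g_2)}6
\ge\sigma^2+\sigma\Big[2\beta-\frac45\xi Y-\frac4{15}Y^2-\frac15\sigma Y\Big]-\frac45\sigma xy_3 .
\]
The bracket equals $\xi^2-\xi Y-\frac{28}{15}Y^2$. It is at least $\frac1{30}\xi^2$, because $Y\le\frac12\xi$, and we discard it.

\emph{Step 3: conclusion.} By \eqref{basic}, Lemma \ref{LR} and Step 2,
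\[
\Delta_{\w,n}(u)-2\xi^2-\rho(\xi)-\sigma^2\ge\frac{49}{15}y_3^2-\frac{56}{15}x\Big(y+\frac3{14}\sigma\Big)y_3-\frac8{15}Y^3 .
\]
We have $y+\frac3{14}\sigma\le Y+\frac12\sigma=\frac12\xi$ and $X\le\xi+\frac12\xi^2\le\frac32\xi$. By \eqref{square}, the right-hand side is at least
\[
-\frac4{15}X\xi^2-\frac1{15}\xi^3\ge-\frac7{15}\xi^3\ge-\frac12\xi^3 .
\]
This proves \eqref{goal2}.

\subsection{The range $Y>1$}
Again $\sigma=0$. In this range we rescale to $\|u\|_2=1$, and $a,f,x,y,s,t,T$ refer to the rescaled function. The condition $Y>1$ becomes $t^2>2a^2$. Since $\frac1{400}d(u)^6=\frac1{50}\eta^3\le\frac1{50}$, it is enough to show that
\begin{equation}\label{goal3}
\Delta_{\w,n}(u)-2\eta^2\ge\frac1{50}.
\end{equation}

\emph{Step 1: the cubic term.} We have $T\ge2y^2+2(t^2-2y^2)$, that is, $8y^2\ge8t^2-4T$. So \eqref{momf} gives $\av{f^3}^2\le s^2(13T-8t^2)$, and
\[
\frac23|\av{f^3}|\le\frac2{13}(13T-8t^2)+\frac{13}{18}s^2 .
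\]
By Lemma \ref{Lpos}, $s-t^2=2x^2\le2a^2<t^2$. As $a^2=1-s$, it follows that $t^2\ge\max\{\frac s2,3s-2\}$ and $s\ge\frac23$. Therefore
\[
2T-\frac23\av{f^3}\ge K(s):=\frac{16}{13}\max\Big\{\frac s2,\,3s-2\Big\}-\frac{13}{18}s^2 .
\]
The function $K$ decreases on $[\frac23,\frac45]$ and increases on $[\frac45,1]$. Also,
\[
K\Big(\frac45\Big)=\frac{88}{2925}>\frac1{50},\qquad K\Big(\frac9{10}\Big)=\frac{56}{65}-\frac{117}{200}>\frac14>\frac29+\frac1{50}.
\]

\emph{Step 2: the remainder.} By \eqref{Jensen} and the Cauchy--Schwarz inequality,
\[
\av{H(u)}\ge\frac{\av{(u-1)^2}^2}{6\av{1+\frac25(u-1)}}=\frac{10\eta^2}{3(5-2\eta)} .
\]
So \eqref{normone} gives
\[
\Delta_{\w,n}(u)-2\eta^2\ge K(s)+\frac23\eta^2\Big(\frac5{5-2\eta}-2\eta\Big).
\]
The expression in parentheses decreases on $[0,1]$. It vanishes at $\frac14(5-\sqrt5)>0.69$ and equals $-\frac13$ at $\eta=1$. If $s\le\frac9{10}$, then $\eta\le1-10^{-1/2}<0.69$, and the right-hand side is at least $K(\frac45)$. If $s\ge\frac9{10}$, it is at least $K(\frac9{10})-\frac29$. This proves \eqref{goal3}, and with it Theorem \ref{Trefined} for finite $n$.

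\subsection{The circle}\label{SScircle}
Let $u\in\cA_\infty$ be a trigonometric polynomial. If $n$ exceeds twice its degree, the function $j\mapsto u(j/n)$ on $C_n$ has the same Fourier coefficients as $u$. It therefore lies in $\cA_n$ and has the same word-length energy, the same distance $d$ and the same $\|z\|_2$. Its entropy is a Riemann sum for $\int_0^1\varphi(u)$. Letting $n\to\infty$ gives \eqref{refined} for $u$.

For a general $u\in\cA_\infty$, the normalized Fej\'er means are nonnegative trigonometric polynomials. They converge to $u$ in $L^2$, in energy, and almost everywhere along a subsequence. Since $\varphi$ is bounded below, Fatou's lemma shows that $\Ent(u^2)$ is at most the lower limit of their entropies along this subsequence. So \eqref{refined} passes to the limit, and Theorem \ref{Trefined} is proved.\qed

\section{The exact constants -- Proofs of Theorem \ref{Tmain} and Corollary \ref{Cprod}}\label{Smain}

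\subsection{Expansion near the constant function}
We use the test functions of \cite[Section 6.4]{CLL26} and carry their expansion one order further. Let $5\le n\le\infty$. Put $p=q_n$ for the nearest-neighbor energy and $p=1$ for the word-length energy. With $\theta=2\pi j/n$ on $C_n$, and with $\theta$ the angle on the circle, let
\[
u_\varepsilon=1+2\varepsilon\cos\theta+\frac{\varepsilon^2}p\cos2\theta .
\]
For small $\varepsilon>0$ this function is positive and has mean one.

\begin{lemma}\label{Lexp}
Let $\iota=1$ if $n=5$, and $\iota=0$ if $6\le n\le\infty$. As $\varepsilon\to0$,
\[
\frac{\Delta(u_\varepsilon)}{4\xi^2}=\frac34-\frac1{4p}-\frac\iota4\Big[\Big(\frac1p-\frac13\Big)^2+\frac1{45}\Big]\varepsilon+O(\varepsilon^2).
\]
\end{lemma}

\begin{proof}
Here $x=\varepsilon$, $y=\varepsilon^2/(2p)$, $T=2py^2$ and $\xi=\varepsilon^2+O(\varepsilon^4)$. Counting the frequencies with zero sum, we find, up to errors $O(\varepsilon^6)$,
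\[
\av{f^3}=6\varepsilon^2y+6\iota\varepsilon y^2,\qquad
\av{f^4}=6\varepsilon^4+8\iota\varepsilon^3y,\qquad
\av{f^5}=2\iota\varepsilon^5 .
\]
The terms with $\iota$ come from $5=1+2+2=1+1+1+2=1+1+1+1+1$. We also have $H(1+h)=\frac16h^4-\frac1{15}h^5+O(h^6)$ and $\rho(\xi)=O(\varepsilon^6)$. Hence \eqref{meanone} gives
\[
\Delta(u_\varepsilon)=\Big(3-\frac1p\Big)\varepsilon^4-\iota\Big(\frac1{p^2}-\frac2{3p}+\frac2{15}\Big)\varepsilon^5+O(\varepsilon^6).
\]
It remains to divide by $4\xi^2=4\varepsilon^4+O(\varepsilon^6)$.
\end{proof}

\subsection{Cycles and the circle}

\begin{proof}[Proof of Theorem \ref{Tmain}]
\emph{The inequalities.} The estimate \eqref{mainw} is contained in \eqref{refined}. For \eqref{mainnn}, note that $2\le q_n\le3$. We claim that
\[
\ell_n(k)-|k|\ge q_n-1,\qquad |k|\ge2 .
\]
For $|k|=2$ this is an equality. For $|k|=3$, we have $\ell_n(3)=q_n^2$, and the claim reads $(q_n-2)(q_n+1)\ge0$. For $|k|\ge4$, the bounds $\frac2\pi\tau\le\sin\tau\le\tau$ on $[0,\frac\pi2]$ give $\ell_n(k)\ge4k^2/\pi^2\ge\frac32|k|\ge|k|+2$. This also holds for $\ell_\infty(k)=k^2$.

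Put $b=\sqrt2\,\|z\|_2$. The claim gives $\Delta_n(u)\ge\Delta_{\w,n}(u)+(q_n-1)b^2$. By Theorem \ref{Trefined},
\[
\Delta_n(u)\ge2\eta^2+(\eta-b)_+^2+(q_n-1)b^2+\frac1{400}d(u)^6 .
\]
The Cauchy--Schwarz inequality gives
\[
\eta^2\le\big((\eta-b)_++b\big)^2\le\frac{q_n}{q_n-1}\Big((\eta-b)_+^2+(q_n-1)b^2\Big).
\]
So $\Delta_n(u)\ge(3-\frac1{q_n})\eta^2+\frac1{400}d(u)^6$. Since $\eta^2=\frac14d(u)^4$, this is \eqref{mainnn}.

\emph{Sharpness and nonattainment.} Lemma \ref{Lexp} supplies the matching upper bounds, and \eqref{exact} follows. By \eqref{mainnn} and \eqref{mainw}, each quotient in \eqref{Cdef} exceeds its infimum by at least $\frac1{400}d(u)^2$. Thus the infimum is not attained, and $d(u)\to0$ along every minimizing sequence.
\end{proof}

\subsection{Products}

\begin{proof}[Proof of Corollary \ref{Cprod}]
We adapt the argument given for the discrete cube in \cite[Section 5.5]{CLL26}. Suppose first that all factors are finite.

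\emph{Step 1: the form of the energies.} Each energy is a nonnegative combination of the quantities $\|u(\cdot+j)-u\|_2^2$. This is clear for $\cE_n$. For $\cE_{\w,n}$, let $I$ be an arc of $\lfloor n/2\rfloor$ points. Then $\lfloor n/2\rfloor-|k|=\#(I\cap(I+k))$ is positive definite. Hence $|k|=\sum_j\nu_j(1-\cos\frac{2\pi jk}n)$ with $\nu_j\ge0$, as required.

\emph{Step 2: two factors.} In homogeneous form, the estimate with constant $c$ says that $\Delta(g)\ge4c(\|g\|_2-\av g)^2$ for all $g\ge0$. Suppose that it holds on two spaces, with deficits $\Delta',\Delta''$ and constants $c',c''$. For $u\ge0$ on their product, let $u_j=u(\cdot,j)$ and $h(j)=\|u_j\|_2$. The entropy of $u^2$ is $\Ent(h^2)$ plus the mean of $\Ent(u_j^2)$. By Step 1 and the reverse triangle inequality, the energy of $u$ in the second variable is at least that of $h$. Using Jensen's and the Cauchy--Schwarz inequalities, we obtain
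\begin{align*}
\Delta(u)&\ge\av{\Delta'(u_j)}_j+\Delta''(h)\ge4c'\big(\av h-\av u\big)^2+4c''\big(\|u\|_2-\av h\big)^2\\
&\ge4\Big(\frac1{c'}+\frac1{c''}\Big)^{-1}\big(\|u\|_2-\av u\big)^2 .
\end{align*}
Induction proves the inequality for finite factors. For circle factors, we apply the approximation of Section \ref{SScircle} in each circle variable, using $\ell_n(k)\to k^2$, $\cC_n\to\cC_\infty$ and $\cC_n^{\w}=\cC_\infty^{\w}$.

\emph{Step 3: sharpness.} On each factor there is a continuous family of nonconstant admissible functions tending to $1$, along which the quotient tends to $c_i$. It is given by Lemma \ref{Lexp} for $n_i\ge6$, and by \cite[Section 5.4]{CLL26} for $n_i=4$. For small $\varepsilon$, choose $u_i$ in this family with $\av{u_i}=1-\varepsilon/c_i$. Let $u$ be the tensor product of the $u_i$, and let $\Sigma=\sum_ic_i^{-1}$. The deficit is additive on such products, so $\Delta(u)=(4+o(1))\varepsilon^2\Sigma$. Also $\|u-1\|_2^4=(4+o(1))\varepsilon^2\Sigma^2$. The quotient therefore tends to $1/\Sigma$.
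\end{proof}

\section{The five-cycle -- Proof of Theorem \ref{Tfive}}\label{Sfive}

Let $n=5$ and $a=1$, and let $p$ be as in Section \ref{Smain}. The only frequencies of $z$ are $\pm2$. So $Y=y\le1$, $T=2py^2$ and $D=0$, while \eqref{AB} gives $|B|\le2xy^2$. Moreover $\xi\le\sqrt5-1$, and $\rho(\xi)\ge\frac12\xi^3$ by \eqref{rho}.

\subsection{Strict upper bounds and attainment}
Lemma \ref{Lexp} with small $\varepsilon>0$ shows that the infimum in \eqref{Cdef} is strictly less than $\frac34-\frac1{4p}$.

Now let $u\to1$. By convexity, $\av{f^4}\ge\av{v^4}+4\av{v^3z}\ge6X^2-8x^3y$. Also $\av{f^3}\le6Xy+6xy^2$ and $\av{H(u)}=\frac16\av{f^4}+O(x^5+y^5)$. Each of $x^3y$, $xy^2$, $x^5+y^5$ and $\xi^2-X^2$ is $o(X^2+y^2)$. For fixed $c$, it follows from \eqref{meanone} that
\[
\Delta(u)-4c\,\xi^2\ge4py^2-4Xy+(3-4c)X^2-o(X^2+y^2).
\]
The quadratic form in $(X,y)$ is positive definite when $c<\frac34-\frac1{4p}$. Hence the lower limit of the quotient as $u\to1$ is at least $\frac34-\frac1{4p}$, and minimizing sequences stay away from $1$. Since $\cA_5$ is compact and the quotient is continuous on $\cA_5\setminus\{1\}$, the infimum is attained.

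\subsection{The lower bound for the word-length energy}
Since $\xi\le2$,
\[
\rho(\xi)+\frac13\xi^2\ge\frac13\Big(\xi+\frac12\xi^2\Big)^2=\frac13(X+y^2)^2 .
\]
We take $g=g_2$ in \eqref{basic}, where now $R\ge-\frac{28}{15}xy^2$. Collecting terms, we get
\[
\Delta_{\w,5}(u)-\frac53\xi^2\ge\Big(X-\frac43y\Big)^2+y^2\Big[\frac{14}{15}(1-x)^2+\frac13y^2-\frac2{45}\Big].
\]
If the bracket is negative, then $(1-x)^2<\frac1{21}$ and $y^2<\frac2{15}$, so $X>\frac35$ and $y<\frac38$. The square then exceeds $\frac1{100}$, while the last term is at least $-\frac4{675}$. So the right-hand side is always nonnegative, and $\cC_5^{\w}\ge\frac5{12}$.

\subsection{The lower bound for the nearest-neighbor energy}
Here we use $g_3$. By \eqref{Jk},
\[
\frac16J(g_3)\ge\frac23X^2-\frac4{15}Xy^2-3y^2+A+\frac75B .
\]
Put $G(\xi)=\frac13\xi^2-\frac12\xi^3$. From \eqref{ABD}, \eqref{AB}, \eqref{meanone} and \eqref{dual},
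\[
\Delta_5(u)-\frac73\xi^2\ge\frac23X^2-2Xy+\Big(4q_5-3-\frac65x-\frac4{15}x^2\Big)y^2-G(\xi).
\]
Let $\xi_0=\sqrt{1+2X}-1$. By \eqref{xi}, $0\le\xi-\xi_0\le y^2$. Since $G'\le\frac2{27}$, we have $G(\xi)\le G(\xi_0)+\frac2{27}y^2$. Moreover $4q_5-3-\frac2{27}=2\sqrt5-\frac{29}{27}>3.39$. Set
\[
b(x)=3.39-\frac65x-\frac4{15}x^2,\qquad \gamma=\frac{2-3\xi_0}{6(1+\frac12\xi_0)^2}.
\]
Then $b>0$ on $[0,1]$ and $G(\xi_0)=\gamma X^2$. Minimizing over $y$ gives
\[
\Delta_5(u)-\frac73\xi^2\ge\Big(\frac23-\frac1{b(x)}-\gamma\Big)X^2 .
\]
As $b$ decreases and $\xi_0$ increases with $x$, evaluation at the endpoints gives the following bounds:
\[
\begin{array}{c|c|c|c|c}
\text{range of }x&b(x)\ge&\frac23-\frac1{b(x)}\ge&\xi_0\ge&\gamma\le\\[2pt]\hline
{[0,\,0.3]}&3&1/3&0&1/3\\
{[0.3,\,0.6]}&2.57&0.27&0.085&0.27\\
{[0.6,\,1]}&1.92&0.14&0.3&0.14
\end{array}
\]
In each row the coefficient of $X^2$ is nonnegative. Hence $\cC_5\ge\frac7{12}$, and Theorem \ref{Tfive} is proved.\qed

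\end{document}
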